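\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\Prob}{\mathbf{Pr}}
\newcommand{\Ex}{\mathbf{E}}

\begin{document}

\title{A Short Proof for b-Bit Minwise Hashing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the basic theorem of
\textbf{\em $b$-bit minwise hashing}, due to Li and K\"onig: a formula for the
probability that two minwise hashed values share their lowest $b$ bits, when the
universe size $D$ is large.

We move the last entry of the permuted universe to the position just after the
earlier of the two minima. This bijection yields a one-step recurrence, and the
formula follows. No binomial coefficients, infinite series or derivatives are
needed. The argument also replaces the assumption that $D$ is large by an error
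bound of $2/D$, valid for all nonempty sets and all $b$.
\end{abstract}

\section{Introduction}

Many tasks in search and data management come down to measuring how much two
sets overlap. For nonempty sets
\[
S_1,S_2\subseteq\Omega=\{0,1,\dots,D-1\},
\]
the usual measure is the \textbf{\em resemblance}
\[
R=\frac{a}{f_1+f_2-a},\qquad\text{where } f_1=|S_1|,\ f_2=|S_2|,\ a=|S_1\cap S_2|.
\]
When the sets represent documents, $D$ may be as large as $2^{64}$, while $f_1$
and $f_2$ are tiny in comparison. An analysis for large $D$ should therefore
cover small sets as well as sets that fill a fixed fraction of $\Omega$.

\subsection{Minwise Hashing}

Broder and his coauthors~\cite{Broder,BGMZ} estimate $R$ by drawing a uniformly
random permutation $\pi$ of $\Omega$ and comparing
\[
z_1=\min\pi(S_1),\qquad z_2=\min\pi(S_2),
\]
which coincide with probability $R$. Li and K\"onig~\cite{LK} proposed keeping
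just the lowest $b$ bits of each minimum, and found the probability that these
bits agree. Their proof counts the arrangements with given $z_1$ and $z_2$,
approximates the resulting products for large $D$, and sums a double series.
This is carried out for $b=1$, and larger $b$ is said to be similar.

Later studies extended the formula to three sets~\cite{LKG} and to the joint law
of the two $b$-bit values~\cite{LK11}. Its accuracy was checked numerically for
$D=20$, $200$ and $500$ in~\cite{LSMK}. A simpler formula, $R+(1-R)/2^b$, is
often used instead, either as an assumption~\cite{LZ} or after rehashing the
minima to $b$ random bits~\cite{ABS}. Rehashing has a one-line analysis, but it
is a different scheme, and it does not give the dependence on $f_1/D$ and
$f_2/D$ found in~\cite{LK}. We know of no earlier proof of an error bound for
finite $D$.

\subsection{Our Main Contributions}

We prove all of Theorem~1 of~\cite{LK}, for every $b$ at once and with an
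explicit error. The proof rests on two observations about the gap $z_2-z_1$,
when it is positive.
\begin{itemize}
\item Moving the last entry of the permuted universe into the gap resets the gap
to $1$ if that entry is in $S_2$, and lengthens it by $1$ otherwise.
\item Whether the last entry is in $S_2$ is almost independent of the gap.
\end{itemize}
Hence the probabilities of the $2^b$ residues of the gap almost form a geometric
progression with ratio $1-f_2/D$. Their sum is known, so each is determined.

The theorem belongs to Li and K\"onig, and the split into the cases $z_1=z_2$,
$z_1<z_2$ and $z_1>z_2$ appears in~\cite{LK,LK11}. Recognizing a geometric law by
comparing a variable with its shift by one is the idea behind Stein's method for
that law~\cite{Pekoz,PRR}. Our contribution is to apply this idea modulo $2^b$
through the two observations above. The proof invokes no result from these papers.

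\section{The Fundamental Results}

For an integer $b\ge1$, let $E_b$ be the probability that $z_1$ and $z_2$ have
the same lowest $b$ bits, that is,
\[
E_b=\Prob\left(z_1\equiv z_2 \bmod 2^b\right).
\]

\begin{theorem}\label{thm}
For every $D$, every $b\ge1$ and all nonempty $S_1,S_2\subseteq\Omega$,
\begin{equation}\label{main}
E_b=C_{1,b}+(1-C_{2,b})R+\varepsilon,\qquad |\varepsilon|\le\frac2D,
\end{equation}
where, for $j\in\{1,2\}$,
\begin{align*}
&r_j=\frac{f_j}{D},\qquad
A_{j,b}=\frac{r_j[1-r_j]^{2^b-1}}{1-[1-r_j]^{2^b}},\\
&C_{1,b}=\frac{A_{1,b}\,r_2+A_{2,b}\,r_1}{r_1+r_2},\qquad
C_{2,b}=\frac{A_{1,b}\,r_1+A_{2,b}\,r_2}{r_1+r_2}.
\end{align*}
Moreover, $A_{j,b}$ is monotonically decreasing in $b$ and in $r_j$, and
$\lim_{r_j\to0}A_{j,b}=1/2^b$.

\noindent\textbf{Proof}: See Appendix~\ref{app}. $\Box$
\end{theorem}

The statement in~\cite{LK} is (\ref{main}) with $\varepsilon$ dropped for large
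$D$. Since our bound depends on $D$ alone, that statement holds however $f_1$,
$f_2$, $a$ and $b$ vary as $D\to\infty$.

\subsection{The Bias of the Estimator}

Let $\hat E_b$ be the fraction of $k$ independent permutations under which the
lowest $b$ bits agree. The estimator of~\cite{LK} is
$\hat R_b=(\hat E_b-C_{1,b})/(1-C_{2,b})$. As $C_{2,b}$ is a weighted average of
$A_{1,b}$ and $A_{2,b}$, it is at most $1/2^b\le1/2$. Theorem~\ref{thm} thus gives
\[
\left|\Ex\hat R_b-R\right|=\frac{|\varepsilon|}{1-C_{2,b}}\le\frac4D .
\]

\section{Discussion: The Case of Small Sets}

There is a natural heuristic for Theorem~\ref{thm}, for which we claim no credit.
If $\Omega$ were sampled {\em with} replacement, a positive gap would be
geometric with parameter $r_2$, and $A_{2,b}$ is the chance that such a variable
is a multiple of $2^b$. A limiting argument justifies this when $r_1$ and $r_2$
stay fixed. For small sets, however, the gap need not be close to geometric.

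Take $S_1=\{0\}$ and $S_2=\{1\}$. Each pair $(z_1,z_2)=(i,j)$ with $i<j$ has
probability $1/(D(D-1))$. The geometric approximation, which is also the one
summed in~\cite{LK}, assigns it
\[
D^{-2}(1-1/D)^{j-i-1}(1-2/D)^i\ \sim\ D^{-2}e^{-(i+j)/D}.
\]
This is off by a constant factor for typical $i$ and $j$, however large $D$ is.
Our proof looks only at the residue of the gap, and so handles small and large
sets together.

The same example shows that the order of the error in (\ref{main}) is optimal.
For $b=1$ and even $D$,
\[
E_1=\frac{D/2-1}{D-1},\qquad R=0,\qquad C_{1,1}=\frac{D-1}{2D-1},
\]
so $|\varepsilon|=\frac{D}{2(D-1)(2D-1)}>\frac1{4D}$.

\section{Conclusion}

The collision formula of $b$-bit minwise hashing follows from moving one entry of
a random permutation. The proof works directly at finite $D$ and shows that the
formula is accurate to within $2/D$ in all cases.

\begin{thebibliography}{99}

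\bibitem{ABS} M.~Aum\"uller, A.~Bourgeat, and J.~Schmurr.
Differentially private sketches for Jaccard similarity estimation.
arXiv:2008.08134, 2020.

\bibitem{Broder} A.~Z.~Broder.
On the resemblance and containment of documents.
In {\em Compression and Complexity of Sequences}, 1997.

\bibitem{BGMZ} A.~Z.~Broder, S.~C.~Glassman, M.~S.~Manasse, and G.~Zweig.
Syntactic clustering of the Web. In {\em WWW}, 1997.

\bibitem{LK} P.~Li and A.~C.~K\"onig.
b-Bit minwise hashing. arXiv:0910.3349, 2009. Also in {\em WWW}, 2010.

\bibitem{LK11} P.~Li and A.~C.~K\"onig.
Accurate estimators for improving minwise hashing and b-bit minwise hashing.
arXiv:1108.0895, 2011.

\bibitem{LKG} P.~Li, A.~C.~K\"onig, and W.~Gui.
b-Bit minwise hashing for estimating three-way similarities. In {\em NIPS}, 2010.

\bibitem{LSMK} P.~Li, A.~Shrivastava, J.~Moore, and A.~C.~K\"onig.
Hashing algorithms for large-scale learning. arXiv:1106.0967, 2011.

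\bibitem{LZ} P.~Li and W.~Zhao.
Pb-Hash: Partitioned b-bit hashing. arXiv:2306.15944, 2023.

\bibitem{Pekoz} E.~A.~Pek\"oz.
Stein's method for geometric approximation.
{\em Journal of Applied Probability}, 33:707--713, 1996.

\bibitem{PRR} E.~A.~Pek\"oz, A.~R\"ollin, and N.~Ross.
Total variation error bounds for geometric approximation.
{\em Bernoulli}, 19(2):610--632, 2013.

\end{thebibliography}

\appendix
\section{Proof of Theorem 1}\label{app}

List $\Omega$ in the order given by $\pi$, as $x_0,\dots,x_{D-1}$. The list is
uniformly random, and $z_j$ is the position of its first entry from $S_j$. Put
$m=2^b$ and $t=1-r_2$, so that (with $t^0=1$)
\begin{equation}\label{A}
A_{2,b}=\frac{t^{m-1}}{1+t+\dots+t^{m-1}}.
\end{equation}
Let $L=1\{x_{D-1}\in S_2\}$. For $i=1,\dots,m$, let
\[
I_i=1\{z_1<z_2,\ z_2-z_1\equiv i \bmod m\},\qquad q_i=\Ex I_i .
\]

\paragraph{Moving the last entry.}
In a list with $z_1<z_2$, move the last entry to the position just after
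$x_{z_1}$. This leaves $x_0,\dots,x_{z_1}$ unchanged and can be undone, so it
permutes the lists with $z_1<z_2$. The gap $z_2-z_1$ becomes $1$ if $L=1$, and
grows by $1$ if $L=0$. For $1\le i<m$, the new gap is therefore congruent to
$i+1$ exactly when $L=0$ and $I_i=1$. Thus $q_{i+1}=\Ex[(1-L)I_i]$, or
\begin{equation}\label{rec}
q_{i+1}-t\,q_i=\Ex[(r_2-L)I_i].
\end{equation}

\paragraph{The last entry is almost independent.}
Given the prefix $x_0,\dots,x_{z_2}$, the probability of $L=1$ is
$(f_2-1)/(D-1-z_2)$, or $1$ if $z_2=D-1$. In both cases it is at least
$r_2-1/D$. So $\Ex[(r_2-L)X]\le1/D$ for every $X\in[0,1]$ determined by this
prefix. Since $\Ex L=r_2$, replacing $X$ by $1-X$ reverses the sign of the left
side. Hence
\begin{equation}\label{ind}
\bigl|\Ex[(r_2-L)X]\bigr|\le 1/D .
\end{equation}

\paragraph{Solving the recurrence.}
For $1\le i\le m$, take $X=\sum_{\ell=i}^{m-1}t^{m-1-\ell}I_\ell$. The $I_\ell$
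indicate disjoint events determined by the prefix, so (\ref{ind}) applies. By
(\ref{rec}), $\Ex[(r_2-L)X]$ telescopes to $q_m-t^{m-i}q_i$, giving
\[
\bigl|q_m-t^{m-i}q_i\bigr|\le 1/D .
\]
Average these $m$ inequalities with weights proportional to $t^{i-1}$. By
(\ref{A}) and $\sum_i q_i=\Prob(z_1<z_2)$, we get
\begin{equation}\label{half}
\bigl|q_m-A_{2,b}\,\Prob(z_1<z_2)\bigr|\le 1/D .
\end{equation}

\paragraph{Combining the cases.}
The first entry from $S_1\cup S_2$ is uniform on that set, whose size is
$(f_1+f_2)/(1+R)$. We have $z_1=z_2$ when it lies in both sets, and $z_1<z_2$
when it lies outside $S_2$. So $\Prob(z_1=z_2)=R$ and
\[
\Prob(z_1<z_2)=1-\frac{(1+R)f_2}{f_1+f_2}=\frac{r_1-Rr_2}{r_1+r_2}.
\]
The lowest $b$ bits agree with $z_1=z_2$ with probability $R$, and with
$z_1<z_2$ with probability $q_m$. The case $z_2<z_1$ is symmetric. Using
(\ref{half}) once for each order of the two sets, we obtain, with
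$|\varepsilon|\le2/D$,
\[
E_b=R+A_{2,b}\frac{r_1-Rr_2}{r_1+r_2}+A_{1,b}\frac{r_2-Rr_1}{r_1+r_2}+\varepsilon
=C_{1,b}+(1-C_{2,b})R+\varepsilon .
\]

\paragraph{Properties of $A_{j,b}$.}
If $r_j=1$, then $A_{j,b}=0$. Otherwise, as in (\ref{A}),
\[
\frac1{A_{j,b}}=\sum_{i=0}^{2^b-1}(1-r_j)^{-i}.
\]
This positive sum increases with $b$ and with $r_j$, and tends to $2^b$ as
$r_j\to0$. $\Box$

\end{document}
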